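\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage{amssymb,bm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Ag}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sobl}{W^{2,q}_{\mathrm{loc}}}
\newcommand{\grad}{\nabla}
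\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Fully nonlinear ergodic problems with arbitrary coercive costs]
{On the ergodic problem for Bellman and Isaacs equations with measurable
coefficients and arbitrary coercive costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider ergodic problems in $\RN$ for uniformly elliptic Bellman and Isaacs
equations, and for weakly coupled Bellman systems, whose Hamiltonians grow like
$|p|^\gamma$, $\gamma>1$. The diffusion matrix may be controlled, the coefficients
need only be measurable, and the running cost is any locally bounded coercive
function (comparable across the regimes, in the case of a system). We prove that
there is at most one strong solution bounded from below, up to additive constants,
and that its eigenvalue is the critical one. For subquadratic Bellman equations with
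continuous data we also construct this solution and solve the associated ergodic
control problem. When $\gamma<2$, the theorem fails if the ellipticity is only
locally uniform. The proof uses no gradient bound. It rests on a new estimate for
It\^o processes, which removes the need for any growth condition at infinity.
\end{abstract}

\keywords{Viscous Hamilton--Jacobi equations, ergodic control, fully nonlinear
equations, measurable coefficients, weakly coupled systems, adjoint solutions}
\subjclass[2020]{35J60, 35P30, 93E20, 60H30}

\maketitle

\section{Introduction}
This article is concerned with solutions
$(\bm u,\lambda)=(u_1,\dots,u_n,\lambda)$, $n\ge1$, of
\begin{equation}\label{EP}\tag{EP}
\mathcal G_iu_i(x)+\sum_{j=1}^n\alpha_{ij}(x)\bigl(u_i(x)-u_j(x)\bigr)=-\lambda
\quad\text{in }\RN,\qquad i=1,\dots,n,
\end{equation}
where
\[
\mathcal G_i\phi(x)=\min_{\eta\in\Upsilon}\,\max_{\theta\in\Theta}
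\Bigl\{-\Tr\bigl(a^{\theta\eta}(x)D^2\phi(x)\bigr)
+H_i^{\theta\eta}(x,\grad\phi(x))-f_i^{\theta\eta}(x)\Bigr\}
\]
and $\Theta$, $\Upsilon$ are compact metric spaces. When $\Upsilon$ is a single point
we speak of the \emph{Bellman case} and omit $\eta$. For $\nu\in(0,1]$, let $\cS_\nu$
be the set of symmetric matrices with eigenvalues in $[\nu,\nu^{-1}]$.

\begin{assumption}\label{A1.1}
The functions $a$, $H_i$, $f_i$ are Borel in $x$ and continuous in the remaining
variables, and the following hold.
\begin{itemize}
\item[(A1)] $a^{\theta\eta}(x)\in\cS_\nu$ for some fixed $\nu$.
\item[(A2)] The maps $p\mapsto H_i^{\theta\eta}(x,p)$ are convex, and for some
$\gamma>1$ and $C_1\ge1$,
\[
C_1^{-1}|p|^\gamma-C_1\le H_i^{\theta\eta}(x,p)\le C_1(|p|^\gamma+1).
\]
\item[(A3)] Uniformly in $(\theta,\eta)$, the functions $f_i^{\theta\eta}$ are
locally bounded and tend to $+\infty$ as $|x|\to\infty$.
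\end{itemize}
\end{assumption}

Nothing more is required when $n=1$. For systems we add the following.

\begin{assumption}\label{A1.2}
If $n\ge2$, then we are in the Bellman case, and $f_i^\theta\le C_2f_j^\theta$ outside
a compact set, for some $C_2$ and all $i,j,\theta$. The rates $\alpha_{ij}\ge0$ are
bounded, Borel and irreducible: there is no nonempty proper set of indices $I$ with
$\alpha_{ij}=0$ a.e.\ for all $i\in I$, $j\notin I$.
\end{assumption}

Two model equations are
\[
-\Tr(a(x)D^2u)+|\grad u|^\gamma=f-\lambda
\qquad\text{and}\qquad
-\mathcal M^\pm(D^2u)+|\grad u|^\gamma=f-\lambda,
\]
where $a$ is measurable and $\mathcal M^\pm$ are Pucci's operators.

We fix $q\in(N,\infty)$. A \emph{solution} has components in $\Sobl(\RN)$ and satisfies
\eqref{EP} almost everywhere. \emph{Subsolutions} and \emph{supersolutions} are defined
in the same way, with $\le$ and $\ge$. We write $\gamma'=\gamma/(\gamma-1)$ and
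$\ell_i^{\theta\eta}(x,b)=\sup_p\{-b\cdot p-H_i^{\theta\eta}(x,p)\}$. By (A2),
\begin{equation}\label{E1.1}
H_i^{\theta\eta}(x,p)=\max_{b\in\RN}\{-b\cdot p-\ell_i^{\theta\eta}(x,b)\},\qquad
C^{-1}|b|^{\gamma'}-C_1\le\ell_i^{\theta\eta}(x,b)\le C(|b|^{\gamma'}+1),
\end{equation}
and the maximizers satisfy $|b|\le C(1+|p|^{\gamma-1})$.

\subsection{Background and Motivation}
In the scalar Bellman case, \eqref{EP} is the dynamic programming equation for the
following problem. A controller chooses the drift and the volatility in
\begin{equation}\label{E1.2}
\mathrm dX_t=b_t\D t+\sqrt{2a^{\theta_t}(X_t)}\D W_t
\end{equation}
so as to minimize
\begin{equation}\label{E1.3}
\mathcal J(\theta,b)=\liminf_{T\to\infty}\frac1T\,
\Exp\int_0^T\bigl(f^{\theta_t}(X_t)+\ell^{\theta_t}(X_t,b_t)\bigr)\D t .
\end{equation}
The parameter $\eta$ represents an opponent, and the $\alpha_{ij}$ are the rates of a
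switching environment. Such an equation typically has solutions for a whole half-line
of values of $\lambda$. The basic question is whether boundedness from below singles
out the one which describes the control problem.

This question has mostly been studied for $-\Delta u+H(x,\grad u)=f-\lambda$. The
quadratic case goes back to Bensoussan and Frehse \cite{BF}, and the problem in bounded
domains to Lasry and Lions \cite{LL}. Ichihara \cite{Ich} treats all $\gamma>1$ for
costs which behave like a power of $|x|$; see also Cirant \cite{Cir}. For
$H=\frac1\gamma|p|^\gamma$, Barles and Meireles \cite{BM} prove uniqueness for every
locally Lipschitz coercive $f$ when $\gamma\ge2$, and for power-like $f$ when
$\gamma<2$. The general subquadratic case is recorded as an open problem by
Arapostathis, Biswas and Caffarelli \cite{ABC}, who settle it under the condition
\begin{equation}\label{E1.4}
|\grad f|\le C\bigl(1+|f|^{2-1/\gamma}\bigr).
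\end{equation}
The same condition enters the work of Quaas and Rodr\'{\i}guez-Paredes \cite{QR} on
large-time behaviour. Arapostathis, Biswas and Roychowdhury \cite{ABR}, whose paper is
our starting point, extend the theory to weakly coupled systems. For uniqueness they
assume \eqref{E1.4}, that the $f_i$ are comparable to each other, and that
$\sup_{B_1(x)}|f_i|\le C(1+|f_i(x)|)$.

Less is known when the diffusion is controlled or irregular. Ergodic problems for fully
nonlinear operators in bounded domains are studied by Birindelli, Demengel and Leoni
\cite{BDL}. Kouhkouh \cite{Kou} treats Bellman equations in $\RN$ with measurable data
under growth restrictions.

For $\gamma\ge2$ a subsolution can be truncated by a concave change of unknown, because
the Hamiltonian absorbs the resulting term $|\grad u|^2$. For $\gamma<2$ it does not.
In \cite{ABC,ABR} this term is controlled by a Bernstein estimate, which is the origin
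of \eqref{E1.4}. With measurable coefficients there is no such estimate, whatever the
cost. We therefore work along the paths of the controlled process, and use only
estimates which depend on the ellipticity constant.

\subsection{Main results}
The critical value is
\[
\lambda^*=\sup\{\lambda\in\RR:\ \eqref{EP}\text{ has a subsolution }(\bm v,\lambda)\}.
\]
In our main result, nothing is assumed about the behaviour of $\bm v$ at infinity.

\begin{theorem}\label{T1.1}
Let Assumptions~\ref{A1.1} and~\ref{A1.2} hold. Let $(\bm u,\lambda)$ be a
supersolution of \eqref{EP} which is bounded from below, and let
$(\bm v,\tilde\lambda)$ be a subsolution with $\tilde\lambda\ge\lambda$. Then
$\tilde\lambda=\lambda$, and $v_i=u_i+c$ for some constant $c$ and all $i$.

In particular, \eqref{EP} has at most one solution bounded from below, up to an additive
constant, and the eigenvalue of such a solution is $\lambda^*$.
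\end{theorem}

The proof is in Section~\ref{S2.1}. With $n=1$ and $a=I$, the theorem answers the
question in \cite{ABC}. For the systems of \cite{ABR} with equal exponents, it shows
that comparability of the coercive costs is enough for uniqueness.

Combined with an existence argument, it solves the control problem.

\begin{theorem}\label{T1.2}
Consider the Bellman case with $n=1$ and $1<\gamma<2$. Let Assumption~\ref{A1.1} hold,
with $a,H,f$ continuous in all variables. Then $\lambda^*$ is finite, and \eqref{EP}
has exactly one solution $(u,\lambda)$ with $\inf u=0$. Moreover
$\lambda=\lambda^*=\min\mathcal J$, and every Borel feedback $(\theta(x),b(x))$ which
attains the maxima in \eqref{EP} and \eqref{E1.1} for $u$ is optimal.
\end{theorem}

This is proved in Sections~\ref{S2.2} and~\ref{S2.3}. When $\gamma\ge2$, the proof of
Theorem~\ref{T1.1} needs the lower bound in (A1) only on compact sets. The subquadratic
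case is different, as we show in Section~\ref{S2.4}.

\begin{theorem}\label{T1.3}
Let $1<\gamma<2$, $N=2$ and $H=\frac1\gamma|p|^\gamma$. There is a scalar Bellman
equation with $\Theta=\{0,1\}$, smooth matrices $0<a^\theta(x)\le I$ and continuous
coercive costs $f^\theta$ which has a nonnegative solution $(u,\lambda)$ with
$\lambda<\lambda^*$.
\end{theorem}

\begin{remark}
For systems we require the same exponent $\gamma$ and the same family of diffusion
matrices in all regimes, whereas \cite{ABR} allows different exponents. We do not claim
that strong solutions exist for general Isaacs operators or measurable diffusion
matrices. The convexity in (A2) cannot simply be omitted: for
$H(x,p)=(\min\{|p|,\max(2|x|,|p|/2)\})^\gamma$, $a=I$ and $f=|2x|^\gamma$, both
$(|x|^2,2N)$ and $(2|x|^2,4N)$ are solutions.
\end{remark}

{\it Section~\ref{S2} derives the three theorems from Proposition~\ref{P2.1}, which is
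proved in Appendix~\ref{AppA}. The local estimates needed there, including a
Poincar\'e-type inequality for nondivergence operators, are established in
Appendix~\ref{AppB}.}

\section{Proofs of main results}\label{S2}
By an \emph{elliptic It\^o process} we mean a process
$\mathrm dX_t=b_t\D t+\sqrt{2a_t}\D W_t$, where $a$ and $b$ are progressively
measurable, $a_t\in\cS_\nu$, and $b$ is locally integrable in $t$. We write
\[
\Lg_t\phi=\Tr\bigl(a_tD^2\phi(X_t)\bigr)+b_t\cdot\grad\phi(X_t).
\]
The following estimate is the core of the article.

\begin{proposition}\label{P2.1}
Let $1<\gamma<2$ and $c_0>0$. Let $X$ be an elliptic It\^o process with $X_0=x$, let
$D\subset\RR\times\RN$ be a bounded open set containing $(0,x)$, and put
\[
\tau=\inf\{t\ge0:(t,X_t)\notin D\},\qquad
\tau'=\inf\{t\ge0:\dist((t,X_t),D)\ge1\}.
\]
Suppose that $w\in C^2(\RN)$ and a progressively measurable $g\ge0$ satisfy
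\begin{equation}\label{E2.1}
\Lg_tw\ge c_0|\grad w(X_t)|^\gamma-g_t\qquad\text{for a.e. }t<\tau'.
\end{equation}
Then, with a constant $C$ depending only on $N,\nu,\gamma,c_0$,
\begin{equation}\label{E2.2}
\Exp\Bigl[\Bigl(w(X_\tau)-\sup_{B_1(x)}w\Bigr)^+\Bigr]
\le C\Bigl(1+\Exp\int_0^{\tau'}\bigl(1+|b_t|^{\gamma'}+g_t\bigr)\D t\Bigr).
\end{equation}
\end{proposition}

We shall use three results of Krylov \cite[Chapter~2]{Kry}. A uniformly elliptic
stochastic equation with bounded Borel coefficients has a weak solution. For an elliptic
It\^o process with bounded drift, and the exit time $\sigma$ from a ball, we have
$\Exp\int_0^\sigma|h(X_t)|\D t\le C\|h\|_{L^N}$. Finally, It\^o's formula holds for such
processes and functions in $\Sobl$.

In particular, Proposition~\ref{P2.1} holds for $w\in\Sobl$ when $b$ is bounded. Indeed,
the mollifications of $w$ satisfy \eqref{E2.1} after adding to $g$ an error whose
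expected integral over $[0,\tau']$ tends to $0$.

\subsection{Uniqueness}\label{S2.1}
Given Borel maps $a_i:\RN\to\cS_\nu$ and locally bounded Borel vector fields $b_i$, put
\begin{equation}\label{E2.3}
L_i\phi=\Tr(a_iD^2\phi)+b_i\cdot\grad\phi,\qquad
\Ag_i\bm\phi=L_i\phi_i+\sum_j\alpha_{ij}(\phi_j-\phi_i).
\end{equation}

\begin{lemma}\label{L2.1}
Let $\gamma>1$ and $w,z_1,\dots,z_n\in\Sobl(\RN)$, with $\bm z$ bounded from below. Let
$G_i$ be locally bounded Borel functions. Suppose that, a.e.\ outside a ball and for
every $i$,
\[
G_i\ge1+|b_i|^{\gamma'},\qquad L_iw\ge c_0|\grad w|^\gamma-G_i,\qquad
\Ag_i\bm z\le-G_i .
\]
Then $w-C_*\min_iz_i$ is bounded from above, where $C_*>0$ depends only on
$N,\nu,\gamma,c_0$.
\end{lemma}

\begin{proof}
Let the ball be $B_{R_0}$. We may assume that $z:=\min_iz_i\ge0$. Let $\iota(y)$ be the
least index with $z_{\iota(y)}(y)=z(y)$, and let $G=G_\iota$. Fix $x$ with $|x|>R_0+1$.
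For $R>|x|$, let $X$ be a weak solution, started at $x$, of the equation with
coefficients $a_\iota$ and $b_\iota\Ind_{B_{R+1}}$. Let $\tau,\tau'$ correspond to
\[
D=(-1,R)\times\{R_0+1<|y|<R\}.
\]
Before time $\tau'$ we have $R_0<|X_t|<R+1$. Tanaka's formula and induction on $n$ show
that $z(X_t)-\sum_i\int_0^t\Ind_{\{\iota(X_s)=i\}}\D z_i(X_s)$ is nonincreasing. On
$\{\iota=i\}$ the coupling term in $\Ag_i\bm z$ is nonnegative, so $L_iz_i\le-G_i$
there. Hence
\begin{equation}\label{E2.4}
\Exp\int_0^{\tau'}G(X_t)\D t\le z(x).
\end{equation}
Thus $\Exp\tau$ and $\Exp|X_\tau|$ are bounded uniformly in $R$. It follows that
$\pi_R:=\Prob(|X_\tau|\ne R_0+1)\to0$ as $R\to\infty$.

Put $k=\sup_{B_1(x)}w$ and $k_0=\sup_{B_{R_0+1}}w$. If $\gamma<2$, then It\^o's formula,
Proposition~\ref{P2.1} and \eqref{E2.4} give
\begin{align*}
w(x)\le\Exp w(X_\tau)+z(x)&\le k_0+|k-k_0|\pi_R+\Exp(w(X_\tau)-k)^++z(x)\\
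&\le k_0+|k-k_0|\pi_R+C_*(1+z(x)).
\end{align*}
If $\gamma\ge2$, choose an increasing concave $\psi\in C^2(\RR)$, bounded from above,
with $\psi(t)=t$ for $t\le k$ and $-\psi''\le c_0\nu\psi'$. Then
$L_i\psi(w)\ge\psi'(w)(c_0|\grad w|^\gamma-c_0|\grad w|^2-G_i)\ge-(c_0+1)G_i$, and so
\[
w(x)\le k_0+|\sup\psi-k_0|\,\pi_R+(c_0+1)z(x).
\]
In both cases we conclude by letting $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
{\bf Step 1.} We linearize. By measurable selection, choose a Borel $\eta(x)$ which
attains the minimum in $\mathcal G_1v_1(x)$; there is nothing to choose if $n\ge2$. For
this $\eta(x)$, choose a Borel $\theta_i(x)$ which attains the maximum for $u_i$. Then
choose a Borel maximizer $b_i(x)$ in \eqref{E1.1} at $p=\grad u_i(x)$. It is locally
bounded. Set
\[
a_i=a^{\theta_i\eta},\qquad F_i=f_i^{\theta_i\eta}+\ell_i^{\theta_i\eta}(\cdot,b_i).
\]
In the notation \eqref{E2.3} we obtain
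\begin{equation}\label{E2.5}
\Ag_i\bm u\le\lambda-F_i,\qquad\Ag_i\bm v\ge\tilde\lambda-F_i\qquad\text{a.e. in }\RN.
\end{equation}
The $F_i$ are coercive, and outside a ball
$1+|b_i|^{\gamma'}+\max_jf_j^{\theta_i\eta}\le CF_i$.

Let $w=\log\sum_je^{v_j}$ and $\pi_j=e^{v_j-w}$. Then $\grad w=\sum\pi_j\grad v_j$,
$D^2w\ge\sum\pi_jD^2v_j$, and $\pi_j(v_k-v_j)\le1$. Each $v_j$ satisfies its inequality
for every pair $(\theta,\eta(x))$, and in particular for $\theta=\theta_i(x)$. Therefore
\[
\Tr(a_iD^2w)\ge C_1^{-1}|\grad w|^\gamma-C-\max_jf_j^{\theta_i\eta}.
\]
By Young's inequality there are $c_0,C_3>0$ such that, with $G_i=C_3F_i$, we have
$L_iw\ge c_0|\grad w|^\gamma-G_i$ and $G_i\ge1+|b_i|^{\gamma'}$ outside a ball. After
increasing $C_3$, the same is true with $\sqrt{1+|x|^2}$ in place of $w$. Applying
Lemma~\ref{L2.1} to $2C_3\bm z$, we find a constant $C_4$ with the following property.
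If $\bm z$ is bounded from below and $\Ag_i\bm z\le-\frac12F_i$ outside some ball for
all $i$, then
\begin{equation}\label{E2.6}
\max\{|x|,v_1,\dots,v_n\}-C_4\min_iz_i\quad\text{is bounded from above.}
\end{equation}
The constant $C_4$ depends neither on $\bm z$ nor on the ball.

{\bf Step 2.} Taking $\bm z=\bm u$, we see that the $u_i$ are coercive and that
\[
\beta_0:=\max_i\,\limsup_{|x|\to\infty}\frac{v_i(x)}{u_i(x)}\le C_4 .
\]
We claim that $\beta_0\le1$. Otherwise, for $\beta>\beta_0$, the function
$\bm z=(\beta\bm u-\bm v)/(\beta-1)$ is bounded from below, and \eqref{E2.5} gives
$\Ag_i\bm z\le-F_i+(\beta\lambda-\tilde\lambda)/(\beta-1)$. So \eqref{E2.6} applies to
$\bm z$ and yields $\beta_0(\beta-1+C_4)\le C_4\beta$. Letting $\beta\downarrow\beta_0$
we get $\beta_0\le1$, a contradiction.

{\bf Step 3.} We finish with a localization argument like the one in \cite{QR}. For
$\beta\in(1,2)$, Step~2 shows that $v_i-\beta u_i\to-\infty$ at infinity. Outside a ball
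$B$ which does not depend on $\beta$,
\[
\Ag_i(\bm v-\beta\bm u)\ge(\beta-1)(F_i-\lambda)\ge\beta-1 .
\]
By Bony's maximum principle \cite{Bony}, the maximum of $v_i(x)-\beta u_i(x)$ over
$(x,i)$ is attained with $x\in\overline B$. Letting $\beta\downarrow1$, we see that
$v_i(x)-u_i(x)$ attains a global maximum $c$. The functions $\phi_i=c+u_i-v_i\ge0$
satisfy
\[
L_i\phi_i-\Bigl(\sum_j\alpha_{ij}\Bigr)\phi_i
\le-\sum_j\alpha_{ij}\phi_j-(\tilde\lambda-\lambda)\le0 .
\]
If $\phi_i$ vanishes at a point, then $\phi_i\equiv0$ by the strong maximum principle
\cite[Theorem~9.6]{GT}. The last display then gives $\tilde\lambda=\lambda$ and
$\alpha_{ij}\phi_j=0$ a.e.\ for all $j$. Some $\phi_i$ does vanish at a point, so
$\bm\phi\equiv0$ by irreducibility.
\end{proof}

\subsection{Existence}\label{S2.2}
We use the vanishing discount method. In view of Theorem~\ref{T1.3}, we assume only
local ellipticity here.

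\begin{lemma}\label{L2.2}
Consider the setting of Theorem~\ref{T1.2}, with \textup{(A1)} weakened to
$0<a^\theta(x)\le\nu^{-1}I$. Then \eqref{EP} has a nonnegative solution $(u,\lambda)$.
It also has a sequence of bounded subsolutions whose eigenvalues converge to $\lambda$.
\end{lemma}

\begin{proof}
Adding a constant, we assume $f\ge C_1$, so that $f+\ell\ge0$. For $0<\delta<1/C_1$ let
$f_\delta=\min\{f,1/\delta\}$.

We first note a compactness property. Suppose that, locally,
$|\min_\theta\Tr(a^\theta D^2z)|\le C(1+|\grad z|^\gamma)$. Since $\gamma<2$, the
interior $W^{2,q}$ estimate \cite[Chapter~7]{CC} and the Gagliardo--Nirenberg inequality
turn a local bound on $|z|$ into a local $W^{2,q}$ bound. This justifies the passages to
the limit below.

For $k\in\mathbb N$, the Bellman equation with bounded continuous coefficients
\[
\delta z+\max_{\theta\in\Theta,\ |b|\le k}
\bigl\{-\Tr(a^\theta D^2z)-b\cdot\grad z-\ell^\theta(x,b)-f^\theta_\delta\bigr\}=0
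\ \text{ in }B_k,\qquad z=0\ \text{ on }\partial B_k,
\]
has a strong solution \cite{Win}, and $0\le z\le C\delta^{-2}$. Letting $k\to\infty$, we
obtain a bounded solution $u_\delta\ge0$ of
\[
\delta u_\delta+\max_\theta\bigl\{-\Tr(a^\theta D^2u_\delta)
+H^\theta(x,\grad u_\delta)-f_\delta^\theta\bigr\}=0\quad\text{in }\RN.
\]
It is a subsolution of \eqref{EP} with eigenvalue $\lambda_\delta=\delta\inf u_\delta$.
The constants below do not depend on $\delta$.

Consider $\Psi(x)=A(R^2-|x-y|^2)^{-\gamma'}$ in $B_R(y)$. The function
$C_1^{-1}|\grad\Psi|^\gamma-\Tr(a^\theta D^2\Psi)$ is bounded from below. Outside
$B_r(y)$ it tends to $+\infty$ uniformly as $A\to\infty$. By inspecting a maximum point
of $u_\delta-\Psi$ we obtain, locally uniformly in $y$,
\begin{equation}\label{E2.7}
\delta u_\delta(y)\le C,\qquad
\sup_{B_{R/2}(y)}u_\delta\le\sup_{B_r(y)}u_\delta+C_{r,R}.
\end{equation}
For $\eps\in(0,1)$, at a minimum point of $u_\delta+\eps\sqrt{1+|x|^2}$ we have
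$\min_\theta f_\delta^\theta\le\delta u_\delta(0)+C\le C$. Letting $\eps\to0$, we see
that for small $\delta$ the function $u_\delta$ attains its infimum at a point
$x_\delta$ in a fixed compact set.

Put $z=u_\delta-u_\delta(x_\delta)$. Let $\mathcal M^\pm$ be Pucci's operators with the
ellipticity constants of $a$ on a neighbourhood of that compact set. There we have
$\mathcal M^+(D^2z)\ge-C$, and $\mathcal M^-(D^2(1-e^{-Az}))\le C$ for a large fixed
$A$. By the weak Harnack inequality, the proportion of $B_{2r}(x_\delta)$ occupied by
$\{z>1\}$ tends to $0$ with $r$, uniformly in $\delta$. The local maximum principle
\cite[Theorem~4.8]{CC} then gives, for a small fixed $r$,
\[
\sup_{B_r(x_\delta)}z\le\tfrac12\sup_{B_{2r}(x_\delta)}z+C .
\]
Together with \eqref{E2.7}, this bounds $z$ on every compact set. Along a sequence
$\delta\to0$, the pairs $(z,\lambda_\delta)$ converge to the required solution.
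\end{proof}

\subsection{Application to optimal ergodic control}\label{S2.3}
An admissible control consists of a filtered probability space, progressively measurable
processes $\theta,b$ with $\Exp\int_0^T|b_t|^{\gamma'}\D t<\infty$ for all $T$, and a
solution $X$ of \eqref{E1.2} with deterministic $X_0$.

\begin{lemma}\label{L2.3}
Let $(u,\lambda)$ be as in Lemma~\ref{L2.2}. Then $\mathcal J\ge\lambda$ for every
admissible control. Equality holds for every Borel feedback which attains the maxima in
\eqref{EP} and \eqref{E1.1} for $u$.
\end{lemma}

\begin{proof}
We keep the normalization $f+\ell\ge0$, under which $\lambda\ge0$. Since $\gamma'>2$, the
drift of an admissible control can be removed locally by Girsanov's theorem. So It\^o's
formula applies to $u_\delta$, and
$\Lg_tu_\delta\ge\lambda_\delta-f^{\theta_t}(X_t)-\ell^{\theta_t}(X_t,b_t)$. As
$u_\delta$ is bounded, $\mathcal J\ge\lambda_\delta$. Hence $\mathcal J\ge\lambda$.

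For a maximizing feedback, take a weak solution up to its explosion time, and let
$\tau_R$ be its exit time from $B_R$. It\^o's formula for $u\ge0$ bounds the expected
cost on $[0,T\wedge\tau_R]$ by $u(X_0)+\lambda T$. By \eqref{E1.1}, this bounds
$\Exp\int_0^{T\wedge\tau_R}|b_t|^{\gamma'}\D t$ uniformly in $R$. So there is no
explosion, the control is admissible, and $\mathcal J\le\lambda$.
\end{proof}

Theorem~\ref{T1.2} follows from Theorem~\ref{T1.1} and Lemmas~\ref{L2.2}
and~\ref{L2.3}.

\subsection{The role of uniform ellipticity}\label{S2.4}
\begin{proof}[Proof of Theorem~\ref{T1.3}]
We take $a^0=\varsigma I$ and $a^1=\operatorname{diag}(1,\varsigma)$, where the smooth
function $0<\varsigma\le1$ is chosen last. By Lemmas~\ref{L2.2} and~\ref{L2.3}, it is
enough to produce a subsolution $(v,0)$ and an admissible control with $\mathcal J<0$.

{\bf Step 1.} Let $z_k=(0,k)$ for $k\ge0$. Let $\Gamma$ be the union of the polygonal
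routes
\begin{align*}
&z_k\to(1,k)\to(1,k+\tfrac12)\to(0,k+\tfrac12)\to z_{k+1}&&\text{(right routes)},\\
&z_k\to(-1,k)\to(-1,-\tfrac12)\to(0,-\tfrac12)\to z_0&&\text{(left routes)}.
\end{align*}
Let $M$ be large and $M_k=2^kM$. Since $\gamma<2$, we can choose $\eps_k\le\frac1{10}$
with $\eps_k^2(M_k/\eps_k)^\gamma\le1$. Put $e_k^\pm=\eps_k\pm\eps_k^2$ and
$I_k=[-e_k^-,e_k^-]\times\{k\}$.

Choose smooth functions $\phi_k$ with $0\le\phi_k'\le2/\eps_k$ and $\phi_k=1$ on
$[e_k^+,\infty)$, as follows. For $k\ge1$, $\phi_k$ is odd and equals $t/\eps_k$ on
$[-e_k^-,e_k^-]$. The function $\phi_0$ vanishes on $(-\infty,0]$, is convex on
$(-\infty,e_0^-]$, and has $\phi_0(e_0^-)\ge\frac12$. Let $\psi\in C_c^\infty(-1,1)$
satisfy $0\le\psi\le1$ and $\psi=1$ near $0$. In a neighbourhood of the part of $\Gamma$
within distance $\frac14$ of $z_k$, set
\[
v=M\phi_0(x_1)\quad(k=0),\qquad
v=M_{k-1}\bigl(1+\phi_k(x_1)\,\psi(\eps_k^{-2}(x_2-k))\bigr)\quad(k\ge1).
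\]
Near the rest of the $k$th right route set $v=M_k$, and near the rest of the left routes
set $v=0$. These definitions are consistent, so there is $v\in C^\infty(\RR^2)$ which
agrees with them near $\Gamma$. Define
\[
f^0=|\grad v|^\gamma+1+|x|,\qquad
f^1=f^0-\min\bigl\{\partial_{11}v,\ \max_{I_0}\partial_{11}v\bigr\}.
\]
Both costs are continuous and coercive. The pair $(v,0)$ is a subsolution as soon as
$\varsigma(|\partial_{11}v|+|\partial_{22}v|)\le1$.

{\bf Step 2.} We define a process $\xi$ on $\Gamma$, started at $z_0$. From $z_k$ it
moves horizontally as $\sqrt2\,W^1$, with $\theta_t=1$, until it reaches an end of
$I_k$. It then follows the corresponding route with unit speed and $\theta_t=0$. Call
this stage $k$.

The mean time spent on $I_k$ is at most $\eps_k^2$, and $|\grad v|\le2M_k/\eps_k$ there.
On the rest of the route, $\grad v$ vanishes except on pieces of length at most
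$2\eps_j^2$, $j\in\{k,k+1\}$, on which $|\grad v|\le2M_j/\eps_j$. So the expected
integral of $f^0(\xi_t)$ over stage $k$ is at most $C(k+1)^2$. Here and below, constants
do not depend on $M$. For $k\ge1$ we have $f^1=f^0$ on $I_k$. In stage $0$, It\^o's
formula shows that the term $f^1-f^0=-\partial_{11}v$ contributes at most $-M/4$.

Between two returns to $z_0$, stage $k$ occurs with probability $2^{-k}$. By the renewal
theorem,
\begin{equation}\label{E2.8}
\lim_{T\to\infty}\frac1T\,\Exp\int_0^Tf^{\theta_t}(\xi_t)\D t\le C-cM
\qquad\text{for some }c>0 .
\end{equation}

{\bf Step 3.} Choose a smooth $\rho:\RR\to(0,1]$ with $|\rho'|\le1$, such that
$f^\theta(x)\le f^\theta(y)+1$ whenever $y\in\Gamma$ and $|x-y|\le\rho(y_2)$. Choose
$\varsigma$ as in Step~1, and so that $\varsigma(x)\le\rho(t)^2$ for $|x_2-t|\le1$. Let
$\rho_t$ be the value of $\rho$ at the second coordinate of $\xi_t$; it is $1$-Lipschitz
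in $t$. Let $P_t=\operatorname{diag}(1-\theta_t,1)$ and define
\[
X_t=\xi_t+\rho_tZ_t,\qquad
\mathrm dZ_t=-\frac{(2\gamma'+3)Z_t}{1-|Z_t|^2}\D t
+\frac{\sqrt{2\varsigma(X_t)}}{\rho_t}\,P_t\D W_t,\qquad Z_0=0 .
\]
For $\Psi(z)=(1-|z|^2)^{-\gamma'}$, the drift of $\Psi(Z_t)$ is at most $C-\Psi(Z_t)$.
Hence $|Z_t|<1$ and $\Exp\Psi(Z_t)\le C$ for all $t$. The process $X$ solves
\eqref{E1.2} with $|b_t|^{\gamma'}\le C\Psi(Z_t)$. By \eqref{E2.8} we get
$\mathcal J\le C-cM$, which is negative for large $M$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{P2.1}}\label{AppA}
The natural size of $w$ at scale $r$ is $r^{2-\gamma'}$, which is large when $r$ is
small. We follow the medians of $w$ along the path, always at the finest scale on which
$w$ oscillates by this much. Lemma~\ref{LB.3} will show that each such oscillation
either has a definite cost, or adds much more than its own size to the expected value of
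$w$. As a result, the expected value of $w$ is bounded by the cost plus a small multiple
of itself.

Throughout, $C$ depends only on $N,\nu,\gamma$ and on any indicated parameters, and
$\Exp_\sigma$, $\Prob_\sigma$ denote conditioning on $\mathcal F_\sigma$. Set
$\Lambda=5\sqrt N$. Let $K$ and $k_0$ be given by Lemma~\ref{LB.3} with
$c_*=2^{-N-2}\Lambda^{-N}$, and put $K'=2K\Lambda+1$.

\begin{lemma}\label{LA.1}
Let $\sigma\le\sigma'$ be bounded stopping times, let $r>0$ be
$\mathcal F_\sigma$-measurable, and let $s=r^{2-\gamma'}$. Let $\cO$ be the largest
number of nonoverlapping subintervals of $[\sigma,\sigma']$ over each of which $X$ is
displaced by at least $r$. Then
\begin{equation}\label{EA.1}
\Exp_\sigma[s\,\cO]\le C\,\Exp_\sigma\int_\sigma^{\sigma'}
\bigl(r^{-\gamma'}+|b_t|^{\gamma'}\bigr)\D t .
\end{equation}
If $|X_t-X_\sigma|\le K'r$ on $[\sigma,\sigma']$, then also
\begin{equation}\label{EA.2}
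\Exp_\sigma\int_\sigma^{\sigma'}r^{-\gamma'}\D t
\le Cs+C\,\Exp_\sigma\int_\sigma^{\sigma'}|b_t|^{\gamma'}\D t .
\end{equation}
\end{lemma}

\begin{proof}
Cut $[\sigma,\sigma']$ each time $X$ has moved a distance $r/3$ since the previous cut.
Every interval counted in $\cO$ has a cut in its interior. So $r^2\cO/9$ is at most the
sum of the squared increments of $X$ over the pieces. By It\^o's formula, the
conditional mean of this sum is at most $C\Exp_\sigma\int(1+r|b_t|)\D t$. In the second
case, It\^o's formula for $|X_t-X_\sigma|^2$ gives
$\Exp_\sigma\int(2N\nu-2K'r|b_t|)\D t\le(K'r)^2$. Multiply both bounds by
$r^{-\gamma'}$ and use Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2.1}]
{\bf Step 1. Reductions.} Let $\psi$ be smooth and convex, with $\psi=0$ on
$(-\infty,0]$, $\psi'\le1$ and $\psi(t)\ge t-1$. Then $\psi(w-\sup_{B_1(x)}w)$ also
satisfies \eqref{E2.1}. So we may assume that $w\ge0$ and that $w=0$ on $B_1(x)$.
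Dividing $w$ by $A\ge1$ replaces $c_0$ by $c_0A^{\gamma-1}$. Hence it suffices to treat
one large value of $c_0$, to be chosen in terms of $N,\nu,\gamma$.

Let $\tau_0=\tau$ and $\tau_h=\inf\{t:\dist((t,X_t),D)\ge h\}$ for $0<h\le1$. Put
\[
\Phi(h)=\Exp\,w(X_{\tau_h}),\qquad
\cC=1+\Exp\int_0^{\tau'}(1+|b_t|^{\gamma'}+g_t)\D t .
\]
The function $\Phi$ is bounded, and we may assume $\cC<\infty$. Fix $0\le h<h+d\le1$ and
let $\cE=\Exp\int_0^{\tau_{h+d}}|\grad w(X_t)|^\gamma\D t$. Using only
$\Lg_tw\ge-g_t$, we shall prove that
\begin{equation}\label{EA.3}
\Phi(h)\le\tfrac14\Phi(h+d)+C_5\bigl(\cE+d^{-\gamma'}\cC\bigr),
\qquad C_5=C_5(N,\nu,\gamma).
\end{equation}
This is enough. Indeed, \eqref{E2.1} gives $c_0\cE\le\Phi(h+d)+\cC$. With $c_0=4C_5$ we
get $\Phi(h)\le\frac12\Phi(h+d)+Cd^{-\gamma'}\cC$, and the usual iteration
\cite[Lemma~6.1]{Giu} yields $\Phi(0)\le C\cC$.

{\bf Step 2. Medians.} Let $r_0\le d/(4K')$, to be fixed in Step~6, and set
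\[
r_j=2^{-j}r_0,\qquad s_j=r_j^{2-\gamma'}\qquad(j\ge0).
\]
Since $\gamma'>2$, the $s_j$ increase geometrically. The cubes of \emph{generation} $j$
are the closed cubes of the grid $r_j\mathbb Z^N$. For such a cube $Q$, let $B_Q$ be the
concentric ball of radius $\Lambda r_j$. Let $M(Q)\ge0$ be a median of $w$ on $Q$ with
respect to Lebesgue measure. We call $Q$ \emph{flat} if
\[
\bigl|\{y\in B_Q:|w(y)-M(Q)|>s_j\}\bigr|<2^{-N-1}|Q| .
\]
If $Q$ is flat, then $|M(Q')-M(Q)|\le s_j$ for every cube $Q'\subset B_Q$ of side at
least $r_j/2$. If $Q$ is not flat, then there is $c_Q\in\{M(Q),M(Q)-s_j\}$ with
\begin{equation}\label{EA.4}
|\{w\le c_Q\}\cap B_Q|\ge2^{-N-2}|Q|,\qquad
|\{w\ge c_Q+s_j\}\cap B_Q|\ge2^{-N-2}|Q| .
\end{equation}

Let $j(y)$ be the largest $j\ge1$ such that $y$ lies in a nonflat cube of generation
$j$, and let $j(y)=0$ if there is none. As $s_j\to\infty$, the function $j(\cdot)$ is
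locally bounded. The sets $\{j(\cdot)>i\}$ are closed. Using a fixed enumeration, select
a cube $Q(y)\ni y$ of generation $j(y)$, which is nonflat if $j(y)\ge1$.

Let $i\ge j(y)$. Every cube of generation $i+1$ containing $y$ is flat, and its ball
contains all cubes of generation $i$ within distance $r_i$ of $y$. Summing a geometric
series, we get
\begin{equation}\label{EA.5}
|M(Q)-M(Q(y))|\le Cs_i\quad\text{if $Q$ has generation $i\ge j(y)$ and
$\dist(y,Q)\le r_i$.}
\end{equation}

{\bf Step 3. Moves.} Let $t_0=0$, and define recursively $j_k=j(X_{t_k})$ and
\[
t_{k+1}=\inf\{t\ge t_k:\ |X_t-X_{t_k}|\ge r_{j_k}\ \text{ or }\ j(X_t)>j_k\}.
\]
We call $[t_k,t_{k+1})$ the $k$th \emph{move}, and consider only those moves with
$t_k<T:=\tau_{h+d/2}$. Put
\[
Q_k=Q(X_{t_k}),\qquad V_k=M(Q_k),\qquad S_k=s_{j_k},\qquad\Sigma=\sum_{t_k<T}S_k .
\]
A move is \emph{full} if it is the last one, or if $|X_{t_{k+1}}-X_{t_k}|=r_{j_k}$. For
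every other move $j_{k+1}>j_k$. Hence
\begin{equation}\label{EA.6}
\Sigma\le C\sum_{k\text{ full}}S_k .
\end{equation}
The $j_k$ are bounded by a deterministic number, so \eqref{EA.1} shows that
$\Exp\Sigma<\infty$. We set
\[
\cR=\Phi(h+d)+\Exp\Sigma+\cC .
\]

During the $k$th move, $j(X_t)\le j_k$ and $|X_t-X_{t_k}|<r_{j_k}$. Apply \eqref{EA.5}
at $X_{t_k}$ and at $X_t$, passing through a cube of generation $j_k$ which contains
$X_t$. This gives $C_0=C_0(N,\gamma)\ge1$ such that
\begin{equation}\label{EA.7}
|M(Q)-V_k|\le C_0s_i\quad\text{if $t\in[t_k,t_{k+1})$ and $Q\ni X_t$ has generation
$i\ge j_k$.}
\end{equation}
By continuity of $X$, some cube of generation $\max(j_k,j_{k+1})$ contains both
$X_{t_{k+1}}$ and a point visited during the $k$th move. Also $V_0=0$. Therefore
\begin{equation}\label{EA.8}
|V_{k+1}-V_k|\le2C_0(S_k+S_{k+1}),\qquad
\max_kV_k\le\sum_k|V_{k+1}-V_k|\le C\Sigma .
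\end{equation}

{\bf Step 4. Windows.} Fix a smooth $\zeta_0:\RR\to[0,1]$, equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$. Fix a smooth convex $\chi_0$ with $\chi_0=0$
on $(-\infty,-1]$, $\chi_0''>0$ on $(-1,2)$ and $\chi_0'=1$ on $[2,\infty)$. For a level
$c\in\RR$ and a size $s>0$, let
\[
\zeta=\zeta_0\Bigl(\frac{w-c}s\Bigr),\qquad
\chi=\chi_{c,s}=s\,\chi_0\Bigl(\frac{w-c}s\Bigr).
\]
We have
$\Lg_t\chi+g_t\ge\chi_0'\cdot(\Lg_tw+g_t)+\nu s^{-1}\chi_0''\,|\grad w|^2\ge0$. Since
$\chi_0'$ and $\chi_0''$ are positive on $[0,1]$, it follows that
\begin{equation}\label{EA.9}
s\bigl(|\Lg_t\zeta|+|\grad\zeta(X_t)|^2\bigr)\le C(\Lg_t\chi+2g_t).
\end{equation}

A \emph{window} is a stochastic interval $[\sigma,\sigma')$ with $\sigma<T$, together
with an $\mathcal F_\sigma$-measurable cube $Q\ni X_\sigma$ and level $c$. If $Q$ has
generation $j$, we write $r=r_j$ and $s=s_j$. The window closes when $X$ leaves the
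dilated ball $KB_Q$ or at time $\sigma+r$, whichever comes first, unless it is
\emph{interrupted} earlier by a rule given in Step~5. During a window, $(t,X_t)$ stays
in a set of diameter at most $K'r$. In particular $\sigma'\le\tau_{h+d}$.

The pairs $(Q,c)$ used below take countably many values. So we can apply
Lemma~\ref{LB.3} under the conditional law given any event in $\mathcal F_\sigma$ on
which $(Q,c)$ is constant, after rescaling $B_Q$ to the unit ball. The quantities $I$
and $\delta$ of that lemma are invariant under this scaling, while $I_1$ acquires the
factor $(\Lambda r)^{-1}$. For the time limit we use
\[
s\,\Prob_\sigma(\sigma'=\sigma+r)\le r_0\,\Exp_\sigma\int_\sigma^{\sigma'}
r^{-\gamma'}\D t .
\]

Now consider successive disjoint windows $[\sigma_l,\sigma_l')$, $1\le l\le\bar l$, with
levels $c_{(l)}$, sizes $s_{(l)}$ and functions $\chi_l$. Since
$\Lg_t\chi_l+g_t\ge0$, its integral over the $l$th window is at most its integral over
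$[\sigma_l,\sigma_{l+1}]$, where $\sigma_{\bar l+1}=\tau_{h+d}$. Apply It\^o's formula
on these intervals; the martingale terms have integrands bounded by $C|\grad w(X_t)|$.
Also
\[
0\le\chi_{c,s}\le w+(s-c)^+,\qquad
|\chi_{c,s}-\chi_{c',s'}|\le|c-c'|+C|s-s'| .
\]
Summing over $l$, we obtain
\begin{equation}\label{EA.10}
\Exp\sum_l\int_{\sigma_l}^{\sigma_l'}(\Lg_t\chi_l+2g_t)\D t\le C\cR,
\end{equation}
provided that
\begin{equation}\label{EA.11}
(s_{(\bar l)}-c_{(\bar l)})^+
+\sum_{l<\bar l}\bigl(|c_{(l+1)}-c_{(l)}|+|s_{(l+1)}-s_{(l)}|\bigr)\le C\Sigma .
\end{equation}

{\bf Step 5. The estimate of $\Exp\Sigma$.} Let $\eps\in(0,\frac12)$, and let $J$ be the
least integer with $2^{-J(\gamma'-2)}\le\eps^{k_0+1}$. Then $J\le C\log(1/\eps)$. Divide
the moves with $j_k\ge1$ into $J$ classes according to $j_k$ modulo $J$.

Fix a class and go through its moves in order. The $k$th move opens a window at time
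$t_k$, with cube $Q_k$ and level $c_{Q_k}$, unless $t_k$ lies in an earlier window of
this class. A window of generation $j$ is interrupted when a move with $j_{k'}\ge j+J$
begins. The windows of the class are disjoint, and they satisfy \eqref{EA.11} by
\eqref{EA.8}.

A move of this class which begins in a window of generation $j$ has $j_k<j+J$, and hence
$j_k\le j$. Among such moves, all the full ones except possibly the last end by time
$\sigma'$ and have displacement at least $r_j$. So the sum of their sizes is at most
$s(1+\cO)$. By Lemma~\ref{LA.1},
\begin{equation}\label{EA.12}
\Exp\sum_{k\text{ full, in the class}}S_k\le
C\,\Exp\sum_{\text{windows}}\Bigl(s+\int_\sigma^{\sigma'}|b_t|^{\gamma'}\D t\Bigr).
\end{equation}

By \eqref{EA.4}, Lemma~\ref{LB.3}(ii) applies in each window. Multiplying it by $s$ and
using \eqref{EA.9}, we get
\begin{align*}
s\le{}&C\eps\,\Exp_\sigma\int_\sigma^{\sigma'}(\Lg_t\chi+2g_t)\D t
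+C\eps^{-k_0}s\,\Prob_\sigma(\text{interrupted})\\
&+C\eps^{-k_0}\,\Exp_\sigma\int_\sigma^{\sigma'}
\bigl(r_0r^{-\gamma'}+s|b_t|^2+r^{-1}|\grad w(X_t)|\bigr)\D t .
\end{align*}
For any $\beta>0$, Young's inequality gives
\[
s|b|^2+r^{-1}|\grad w|\le\beta r^{-\gamma'}
+C_\beta\bigl(|b|^{\gamma'}+|\grad w|^\gamma\bigr).
\]
Take $\beta$ and $r_0$ small in terms of $\eps$. By \eqref{EA.2}, the last line of the
bound for $s$ is then at most
$\frac12s+C_\eps\Exp_\sigma\int_\sigma^{\sigma'}
(|b_t|^{\gamma'}+|\grad w(X_t)|^\gamma)\D t$.

Each move $k'$ interrupts at most one window of the class, and that window has
$s\le\eps^{k_0+1}S_{k'}$. We sum over the windows and use \eqref{EA.10}, to find
\[
\Exp\sum_{\text{windows}}s\le C\eps\cR+C_\eps(\cE+\cC).
\]
The full moves with $j_k=0$ contribute at most $Cr_0^{-\gamma'}\cC$, by \eqref{EA.1} on
$[0,T]$. Adding the $J$ classes and using \eqref{EA.6} and \eqref{EA.12}, we arrive at
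\begin{equation}\label{EA.13}
\Exp\Sigma\le C\eps\log(1/\eps)\,\cR+C_\eps\bigl(\cE+r_0^{-\gamma'}\cC\bigr).
\end{equation}

{\bf Step 6. From the medians to $w$.} Call a time $t<T$ in the $k$th move
\emph{$i$-high} if $i\ge j_k$ and $w(X_t)\ge V_k+(C_0+1)s_i$. By considering the largest
such $i$, if there is one, and using \eqref{EA.8}, we see that
\begin{equation}\label{EA.14}
w(X_t)\le C\Sigma+C\sum_{i\ge0}s_i\,\Ind_{\{t\text{ is $i$-high}\}}\qquad(t<T).
\end{equation}

Fix $i$. We cover the $i$-high times by successive windows, which are never interrupted.
Each opens at the first $i$-high time $\sigma$ not yet covered; such a first time exists
by right-continuity. If $\sigma$ lies in the $k$th move, the window has a cube
$Q\ni X_\sigma$ of generation $i$ and the level $c=V_k+C_0s_i$. Let $\mathcal N_i$ be
the number of these windows. They all have the same size $s_i\le c$, so \eqref{EA.11}
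holds, with a constant independent of $i$.

In each window $\zeta(X_\sigma)=1$. By \eqref{EA.7} we have $M(Q)\le c$, so $\zeta=0$ on
half of $Q$. Lemma~\ref{LB.3}(i) therefore applies. If $r_0$ is small, the absorption
argument of Step~5 gives
\[
s_i\le C\,\Exp_\sigma\int_\sigma^{\sigma'}
\bigl(\Lg_t\chi+2g_t+|b_t|^{\gamma'}\bigr)\D t .
\]
Hence $s_i\,\Exp\mathcal N_i\le C\cR$, by \eqref{EA.10}.

At time $\tau_{h'}$ the distance from $(t,X_t)$ to $D$ equals $h'$. So the set of $h'$
for which $\tau_{h'}$ lies in a given window of generation $i$ has measure at most
$K'r_i$. Also $\Phi(h)\le\Phi(h')+\cC$ for $h'\ge h$. We average \eqref{EA.14} at
$t=\tau_{h'}$ over $h'\in(h,h+d/2)$, and obtain
\[
\Phi(h)\le\cC+C\,\Exp\Sigma+\frac Cd\sum_{i\ge0}r_is_i\,\Exp\mathcal N_i
\le\cC+C\,\Exp\Sigma+C\frac{r_0}d\,\cR .
\]
Now choose $\eps$ small, and then $r_0/d$ small, both in terms of $N,\nu,\gamma$. Since
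$\cR=\Phi(h+d)+\Exp\Sigma+\cC$ and $\Exp\Sigma<\infty$, the last display and
\eqref{EA.13} give \eqref{EA.3}.
\end{proof}

\section{Estimates in bounded domains}\label{AppB}
Let $a:\RN\to\cS_\nu$ be smooth with bounded first derivatives, and let
$L=\Tr(aD^2)$. Let $\xi$ be the diffusion generated by $L$, and $p_t(x,y)$ its
transition density. We use the following theorem of Escauriaza
\cite[Theorems~1.1 and~1.2]{Esc}, which builds on work of Fabes and Stroock \cite{FS};
see also \cite{EHH}. There is a positive Muckenhoupt $A_\infty$ weight $m$ such that
\begin{equation}\label{EB.1}
\int L\phi\D m=0\qquad\text{for all }\phi\in C_c^2(\RN),
\end{equation}
where $\mathrm dm=m\D x$, and
\begin{equation}\label{EB.2}
\frac{m(y)\,e^{-C|x-y|^2/t}}{C\,m(B_{\sqrt t}(y))}\le p_t(x,y)
\le\frac{C\,m(y)\,e^{-|x-y|^2/(Ct)}}{m(B_{\sqrt t}(y))}.
\end{equation}
The constant $C$ and the $A_\infty$ constants depend only on $N$ and $\nu$. For $N=1$
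this is classical, with $m=1/a$.

We normalize $m(B_1)=1$. Being an $A_\infty$ weight, $m$ is doubling, and
\begin{equation}\label{EB.3}
\|\phi\|_{L^{\eps_0}(B_1)}\le C\int_{B_1}|\phi|\D m\qquad
\text{for some }\eps_0=\eps_0(N,\nu)>0 .
\end{equation}
Since $m$ is a nonnegative stationary solution of the forward equation, we also have
$\int p_t(x,y)\D m(x)\le m(y)$. In this appendix, constants depend only on $N$, $\nu$
and the indicated parameters. For a ball $B$ we write
\[
\osc(v,B)=\inf_{c\in\RR}\int_B|v-c|\D m .
\]

\begin{lemma}\label{LB.1}
If $B$ has radius $r$ and $v\in C^2(\overline{2B})$, then
\[
\osc(v,B)\le C\int_{2B}\bigl(r|\grad v|+r^2|Lv|\bigr)\D m .
\]
\end{lemma}

\begin{proof}
By scaling, take $B=B_1$, and let $E=\int_{B_2}(|\grad v|+|Lv|)\D m$. Let $Lh=0$ in
$B_2$, with $h=v$ on $\partial B_2$. The Green function $G$ of $B_2$ satisfies
$\int_{B_2}G(x,y)\D m(x)\le Cm(y)$. Indeed, times $t\le1$ contribute at most $m(y)$. The
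contribution of times $t>1$ to $G(x,y)$ is at most the mean exit time multiplied by
$\sup_zp_1(z,y)\le Cm(y)$. Hence $\int_{B_2}|v-h|\D m\le CE$.

Let $\rho<\frac14$. The Krylov--Safonov estimate and the local maximum principle
\cite[Chapter~9]{GT}, together with \eqref{EB.3}, give an exponent $\vartheta>0$ with
\begin{equation}\label{EB.4}
\sup_{B_\rho}h-\inf_{B_\rho}h\le C\rho^\vartheta\osc(h,B_1)
\le C\rho^\vartheta\bigl(\osc(v,B_1)+E\bigr).
\end{equation}
For $k=k(\rho)\ge3$ large, the function $\omega=(4-|x|^2)_+^k$ satisfies $L\omega\ge0$
outside $B_\rho$, and $L\omega\ge1$ in $B_1\setminus B_\rho$. Apply \eqref{EB.1} to
$\omega\psi(z)$, where $\psi$ is a smooth convex approximation of $t^+$. In the limit,
\[
\int_{B_1}z^+\D m\le C_\rho\Bigl(\int_{B_\rho}z^+\D m
+\int_{B_2}(|\grad z|+|Lz|)\D m\Bigr).
\]
For $z=v-\sup_{B_\rho}h$ and for $z=\inf_{B_\rho}h-v$, the right side is at most
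$C_\rho E$. With \eqref{EB.4} this gives
$\osc(v,B_1)\le C\rho^\vartheta\osc(v,B_1)+C_\rho E$. Choose $\rho$ small.
\end{proof}

Next we make the coefficient of $|Lv|$ small, at a polynomial price in the coefficient
of $|\grad v|$. The gain comes from the loss in the triangle inequality along the paths
of $\xi$.

\begin{lemma}\label{LB.2}
There is $\kappa\in(0,1)$ such that, for all $\beta>0$, $r\in(0,1]$ and
$v\in C^2(\overline B_3)$ with $0\le v\le1$,
\[
\osc(v,B_1)\le\beta+C_\beta\int_{B_3}\bigl(r^\kappa|Lv|+r^{-1}|\grad v|\bigr)\D m .
\]
\end{lemma}

\begin{proof}
Extend $v$ by zero. Let $\omega(x)=(2-|x|)_+^k$, where $k\ge2$ is fixed below. For every
$\eps>0$,
\begin{equation}\label{EB.5}
\omega(x)\le(1+\eps)\omega(y)+C_\eps|x-y|^k\,\Ind_{B_2}(x).
\end{equation}
Let $r\le1/(4\sqrt N)$. For $z\in r\mathbb Z^N$, let $Q_z$ be the cube of side $r$ and
$B^z$ the ball of radius $2\sqrt Nr$ centred at $z$. Put $o_z=\osc(v,B^z)\le m(B^z)$ and
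$\Gamma(r)=\sum_z\omega(z)o_z$. By Lemma~\ref{LB.1},
\begin{equation}\label{EB.6}
\Gamma(r)\le C\int_{B_3}\bigl(r|\grad v|+r^2|Lv|\bigr)\D m .
\end{equation}
Join $z$ to $z'$ by a monotone lattice path. Comparing the optimal constants of
consecutive balls, and using doubling, we get
\begin{equation}\label{EB.7}
\frac1{m(Q_{z'})}\int_{Q_z}\!\int_{Q_{z'}}|v(x)-v(y)|\D m(y)\D m(x)
\le C\Bigl(1+\frac{|z-z'|}r\Bigr)^{C}\sum_{|z''-z|\le|z'-z|}o_{z''} .
\end{equation}
Take $z=0$ and sum over the cubes $Q_{z'}$ which meet $B_1$. This gives an exponent $A$,
independent of $k$, such that
\begin{equation}\label{EB.8}
\osc(v,B_1)\le C_kr^{-A}\,\Gamma(r).
\end{equation}
We fix $k=A+2$.

Write $\Exp_m=\int\Exp_x[\,\cdot\,]\D m(x)$ and $v_i=v(\xi_{ir^2})$, and define
\[
\cT(r)=\Exp_m\bigl[\omega(\xi_0)|v_0-v_1|\bigr],\qquad
\mathcal D(r)=\Exp_m\bigl[\omega(\xi_0)\bigl(|v_0-v_1|+|v_1-v_2|-|v_0-v_2|\bigr)\bigr].
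\]
We claim that
\begin{equation}\label{EB.9}
\cT(r)\le C\Gamma(r)+Cr^k,\qquad
\Gamma(r)\le C\min\{\cT(r),\mathcal D(r)\}+Cr^k .
\end{equation}
The upper bound in \eqref{EB.2} and \eqref{EB.7} give
\[
\cT(r)\le C\sum_{z,z''}\Bigl(\sup_{Q_z}\omega\Bigr)\,
e^{-|z-z''|^2/(Cr^2)}\,o_{z''} .
\]
Use \eqref{EB.5} with $y=z''$. In the error term, bound $o_{z''}$ by
$C(1+|z-z''|/r)^Cm(Q_z)$. This proves the first inequality.

For the second, note that both integrands are nonnegative. Restrict them to the event
that $\xi_0,\xi_{r^2},\xi_{2r^2}$ all lie in $B^z$. By the lower bound in \eqref{EB.2},
the joint distribution of these three points dominates $C^{-1}m(B^z)^{-2}m^{\otimes3}$
there. By symmetry, the functions $|v(x)-v(y)|$ and
$|v(x)-v(y)|+|v(y)-v(y')|-|v(x)-v(y')|$ have the same integral against $m^{\otimes3}$
over $(B^z)^3$, and this integral is at least $m(B^z)^2o_z$. The balls $B^z$ have bounded
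overlap, so
\[
\sum_z\Bigl(\inf_{B^z}\omega\Bigr)o_z\le C\min\{\cT(r),\mathcal D(r)\}.
\]
Now \eqref{EB.5} completes the proof of \eqref{EB.9}.

The Markov property, \eqref{EB.5} and the inequality $\int p_t(x,y)\D m(x)\le m(y)$ give
\[
\Exp_m\bigl[\omega(\xi_0)|v_1-v_2|\bigr]\le(1+\eps)\cT(r)+C_\eps r^k .
\]
Therefore $\cT(\sqrt2\,r)\le(2+\eps)\cT(r)-\mathcal D(r)+C_\eps r^k$. By \eqref{EB.9},
$\mathcal D(r)\ge C^{-1}\cT(r)-Cr^k$. Choosing $\eps$ small, we find $\kappa\in(0,1)$
with
\[
\cT(\sqrt2\,r)\le2^{1-\kappa/2}\,\cT(r)+Cr^k .
\]
By iteration, $\cT(\rho)\le(\rho/r)^{2-\kappa}\cT(r)+C\rho^k$ whenever
$\rho\le1/(4\sqrt N)$ and $r=2^{-l/2}\rho$, $l\in\mathbb N$. Together with \eqref{EB.8}
at scale $\rho$ and \eqref{EB.9}, this yields
\[
\osc(v,B_1)\le C\rho^2+C_\rho\,r^{\kappa-2}\,\Gamma(r).
\]
Choose $\rho$ with $C\rho^2\le\beta$, and use \eqref{EB.6}. Every $r\in(0,1]$ is
comparable to some $2^{-l/2}\rho$, with constants depending on $\beta$.
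\end{proof}

Finally, we transfer these estimates to It\^o processes. We average the diffusion matrix
against the occupation measure, in the spirit of Markovian projection \cite{Gyo}.

\begin{lemma}\label{LB.3}
Given $c_*>0$, there are $K\ge6$, $k_0\ge1$ and $c>0$, depending only on $N,\nu,c_*$,
with the following property. Let $X$ be an elliptic It\^o process with $X_0\in B_1$. Let
$\sigma$ be a bounded stopping time with $|X_t|\le K$ for $t\le\sigma$. Let
$\zeta\in C^2(\RN)$ satisfy $0\le\zeta\le1$ and $|\{\zeta=0\}\cap B_1|\ge c_*$. Put
\begin{gather*}
I=\Exp\int_0^\sigma\bigl(|\Lg_t\zeta|+|\grad\zeta(X_t)|^2\bigr)\D t,\qquad
I_1=\Exp\int_0^\sigma|\grad\zeta(X_t)|\D t,\\
\delta=\Prob(|X_\sigma|<K)+\Exp\int_0^\sigma|b_t|^2\D t .
\end{gather*}
\begin{itemize}
\item[(i)] If $\zeta(X_0)=1$ almost surely, then $I+\delta\ge c$.
\item[(ii)] If $|\{\zeta=1\}\cap B_1|\ge c_*$, then
$\eps I+\eps^{-k_0}(\delta+I_1)\ge c$ for all $\eps\in(0,1)$.
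\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\delta<1$, so that $\Exp\sigma>0$. We may also assume that $\zeta$
has compact support.

{\bf Step 1.} Let $Z$ be an independent centred Gaussian vector with covariance
$\varrho^2\,\mathrm{Id}$ and density $\mathsf g$, and let $Y=X+Z$. Define
\[
\mu(y)=\Exp\int_0^\sigma\mathsf g(y-X_t)\D t,\qquad
a(y)=\frac1{\mu(y)}\,\Exp\int_0^\sigma a_t\,\mathsf g(y-X_t)\D t .
\]
Then $a$ takes values in $\cS_\nu$. It is smooth with bounded first derivatives, because
$X$ is bounded up to $\sigma$. Let $L$ and $m$ correspond to $a$. Below, $o(1)$ refers to
$\varrho\to0$, and the constants do not depend on $\varrho$.

Let $p^K$ be the density of the $L$-diffusion killed on leaving $B_{K-1}$. By the strong
Markov property,
\[
p_t^K(y,z)\ge p_t(y,z)-\sup\{p_s(x,z):|x|=K-1,\ s\le t\}.
\]
By \eqref{EB.2} and doubling, we can fix $K$ so large that
\begin{equation}\label{EB.10}
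p^K_t(y,z)\ge C^{-1}m(z)\qquad\text{for }y,z\in B_4,\ 1\le t\le2 .
\end{equation}

Given $0\le V\in C_c^\infty(B_4)$, let $L\varphi=V\varphi$ in $B_{K-1}$, with
$\varphi=1$ on the boundary. Then $0<\varphi\le1$. Put $h=1-\varphi$, extended by zero.
We claim that
\begin{equation}\label{EB.11}
\int_{B_4}\bigl(V\varphi^2+|\grad\varphi|^2+h\bigr)\D m
\le C\Bigl(\delta+\int V\mu\D y+o(1)\Bigr),
\end{equation}
where the term $o(1)$ is independent of $V$.

The function $1-\varphi^2\le2h$ is the Green potential of
$L(\varphi^2)\ge2V\varphi^2+2\nu|\grad\varphi|^2$. The function $h$ is nonnegative and
$L$-superharmonic. So, by \eqref{EB.10}, the left side of \eqref{EB.11} is at most
$Ch(y)$ for every $y\in B_2$. For small $\varrho$ it is thus at most $C\,\Exp h(Y_0)$.

To bound this, let $\psi(t)=\int_0^te^s\psi_0(s)\D s$, where $0\le\psi_0\le1$ is smooth,
nondecreasing and zero near $0$. Then $\psi(h)\in C_c^2(B_{K-1})$ and
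$\psi''\ge\psi'\ge0$. Hence
\[
\psi'(h)\,b_t\cdot\grad h+\psi''(h)\langle a_t\grad h,\grad h\rangle\ge-C|b_t|^2 .
\]
By the definition of $a$,
\[
\Exp\int_0^\sigma\psi'(h(Y_t))\Tr\bigl(a_tD^2h(Y_t)\bigr)\D t
=\int\psi'(h)\,Lh\;\mu\D y\ge-e\int V\mu\D y .
\]
It\^o's formula now gives
\[
\Exp\psi(h(Y_0))\le C\Bigl(\Prob(|Y_\sigma|<K-1)+\Exp\int_0^\sigma|b_t|^2\D t
+\int V\mu\D y\Bigr).
\]
Let $\psi_0\uparrow1$ on $(0,1]$, so that $\psi(h)\to e^h-1\ge h$. This proves
\eqref{EB.11}.

{\bf Step 2.} We prove (i). Choose $V$ with $V=1$ on $\{\zeta=0\}\cap B_1$ and
$V\le2(1-\zeta)$. On that set $V\varphi^2+h\ge\frac34$, and its $m$-measure is bounded
below by \eqref{EB.3}. Letting $\varrho\to0$ in \eqref{EB.11}, we find $c_1>0$ with
\[
c_1\le\delta+\Exp\int_0^\sigma(1-\zeta(X_t))\D t .
\]
Taking $c_1\le1$, this holds for every stopping time as in the statement. We apply it to
$\sigma\wedge t_*$, where $t_*$ is a constant. It\^o's formula for $|X_t|^2$ gives
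$\Exp\sigma\le C$, so this change increases $\delta$ by at most $C/t_*$. Moreover
$\Exp[1-\zeta(X_{t\wedge\sigma})]\le I$ for all $t$. Thus
$c_1\le\delta+C/t_*+t_*I$, and we choose $t_*$ large.

{\bf Step 3.} We prove (ii). We may assume $\delta+I_1<1$. Let $\delta+I_1<\beta<1$, and
put $F=|L\zeta|+|\grad\zeta|^2$. By the definition of $a$,
\[
\int F\mu\D y\le\Exp\int_0^\sigma\bigl(|\Tr(a_tD^2\zeta(Y_t))|
+|\grad\zeta(Y_t)|^2\bigr)\D t\le2I+\delta+o(1).
\]
Similarly $\int|\grad\zeta|\,\mu\D y=I_1+o(1)$. Choose $V$ with
$V\ge\beta F+|\grad\zeta|$ in $B_3$ and $V\le\beta F+|\grad\zeta|+\varrho$ everywhere.
For small $\varrho$, the right side of \eqref{EB.11} is at most $C\beta(1+I)$.

In $B_3$, the function $v=\varphi^2\zeta$ satisfies
\[
|v-\zeta|\le2h,\qquad|\grad v|\le2|\grad\varphi|+V\varphi^2,\qquad
|Lv|\le C\bigl(\beta^{-1}V\varphi^2+|\grad\varphi|^2\bigr).
\]
By \eqref{EB.11}, their integrals over $B_3$ with respect to $m$ are at most
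$C\beta(1+I)$, $C\sqrt\beta\,(1+I)$ and $C(1+I)$, respectively.

On the other hand, \eqref{EB.3} and the assumptions on $\zeta$ give
$\osc(\zeta,B_1)\ge c_2>0$. Apply Lemma~\ref{LB.2} to $v$, with additive error $c_2/2$
and $r=\beta^{1/4}$. We obtain $c_2/2\le C(1+I)\beta^{\kappa/4}$. Letting
$\beta\downarrow\delta+I_1$,
\[
(1+I)(\delta+I_1)^{\kappa/4}\ge C^{-1}.
\]
If $\eps I\le1$, then $1+I\le2/\eps$, and so $\delta+I_1\ge c\,\eps^{4/\kappa}$. This
proves (ii) with $k_0=4/\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} A.~Arapostathis, A.~Biswas and L.~Caffarelli, \emph{On uniqueness of
solutions to viscous HJB equations with a subquadratic nonlinearity in the gradient},
Comm. Partial Differential Equations \textbf{44} (2019), 1466--1480.

\bibitem{ABR} A.~Arapostathis, A.~Biswas and P.~Roychowdhury, \emph{On ergodic control
problem for viscous Hamilton--Jacobi equations for weakly coupled elliptic systems},
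arXiv:2106.09497.

\bibitem{BM} G.~Barles and J.~Meireles, \emph{On unbounded solutions of ergodic problems
in $\RR^m$ for viscous Hamilton--Jacobi equations}, Comm. Partial Differential Equations
\textbf{41} (2016), 1985--2003.

\bibitem{BF} A.~Bensoussan and J.~Frehse, \emph{On Bellman equations of ergodic control
in $\RR^n$}, J. Reine Angew. Math. \textbf{429} (1992), 125--160.

\bibitem{BDL} I.~Birindelli, F.~Demengel and F.~Leoni, \emph{Ergodic pairs for singular
or degenerate fully nonlinear operators}, arXiv:1712.02671.

\bibitem{Bony} J.-M.~Bony, \emph{Principe du maximum dans les espaces de Sobolev},
C. R. Acad. Sci. Paris S\'er. A-B \textbf{265} (1967), A333--A336.

\bibitem{CC} L.~A.~Caffarelli and X.~Cabr\'e, \emph{Fully nonlinear elliptic equations},
Amer. Math. Soc., Providence, 1995.

\bibitem{Cir} M.~Cirant, \emph{On the solvability of some ergodic control problems in
$\RR^d$}, SIAM J. Control Optim. \textbf{52} (2014), 4001--4026.

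\bibitem{Esc} L.~Escauriaza, \emph{Bounds for the fundamental solution of elliptic and
parabolic equations in nondivergence form}, Comm. Partial Differential Equations
\textbf{25} (2000), 821--845.

\bibitem{EHH} L.~Escauriaza, P.~Hidalgo-Palencia and S.~Hofmann, \emph{On the Kato
problem for elliptic operators in non-divergence form}, arXiv:2304.14694.

\bibitem{FS} E.~B.~Fabes and D.~W.~Stroock, \emph{The $L^p$-integrability of Green's
functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J.
\textbf{51} (1984), 997--1016.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Giu} E.~Giusti, \emph{Direct methods in the calculus of variations}, World
Scientific, 2003.

\bibitem{Gyo} I.~Gy\"ongy, \emph{Mimicking the one-dimensional marginal distributions of
processes having an It\^o differential}, Probab. Theory Related Fields \textbf{71}
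(1986), 501--516.

\bibitem{Ich} N.~Ichihara, \emph{Large time asymptotic problems for optimal stochastic
control with superlinear cost}, Stochastic Process. Appl. \textbf{122} (2012),
1248--1275.

\bibitem{Kou} H.~Kouhkouh, \emph{A viscous ergodic problem with unbounded and measurable
ingredients. Part 1: HJB equation}, arXiv:2311.04596.

\bibitem{Kry} N.~V.~Krylov, \emph{Controlled diffusion processes}, Springer, New York,
1980.

\bibitem{LL} J.-M.~Lasry and P.-L.~Lions, \emph{Nonlinear elliptic equations with
singular boundary conditions and stochastic control with state constraints. I}, Math.
Ann. \textbf{283} (1989), 583--630.

\bibitem{QR} A.~Quaas and A.~Rodr\'{\i}guez-Paredes, \emph{Large-time behavior of
unbounded solutions of the viscous Hamilton--Jacobi equation: quadratic and subquadratic
cases}, arXiv:2111.03710.

\bibitem{Win} N.~Winter, \emph{$W^{2,p}$ and $W^{1,p}$-estimates at the boundary for
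solutions of fully nonlinear, uniformly elliptic equations}, Z. Anal. Anwend.
\textbf{28} (2009), 129--164.

\end{thebibliography}
\end{document}
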